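\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{q}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Enveloping $C^*$-algebras and parabolic Hecke pairs]
{Enveloping $C^*$-algebras and parabolic Hecke pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05; Secondary 20C08, 20F55, 22D25}

\keywords{Hecke algebra, enveloping $C^*$-algebra, Coxeter group, $BN$-pair}

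\begin{abstract}
We show that the enveloping $C^*$-algebra of a Hecke algebra can exist and
still be strictly larger than the enveloping $C^*$-algebra of its
$L^1$-completion. Let $G$ have a $BN$-pair of irreducible simply laced type
with parameter $q$, and let $P$ be a parabolic subgroup of rank one. We
prove that $C^*(G,P)$ always exists, that it equals $C^*(L^1(G,P))$ when
$q\ge 3$, and that it need not do so when $q\le 2$. For $q=1$, where $G$ is
a Coxeter group and $P$ has order two, equality holds exactly when $G$ is
finite or affine. For $q=2$ it fails for a Kac--Moody group of rank four.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a subgroup of $G$ whose double cosets each contain only finitely
many left cosets. Then $(G,H)$ is a \emph{Hecke pair}, and the finitely
supported functions on $H\backslash G/H$ form a $*$-algebra $\HH(G,H)$, the
\emph{Hecke algebra}. Unlike a group algebra, it has no distinguished
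spanning set of unitaries. Its representations therefore need not satisfy
any common bound, and the enveloping $C^*$-algebra $C^*(G,H)$ need not
exist. Hall \cite{hall} showed that it does not exist for
$(\SL(2,\Q_p),\SL(2,\Z_p))$.

Tzanev \cite{tza} avoided this difficulty by first completing $\HH(G,H)$ to
a Banach $*$-algebra $L^1(G,H)$. Whenever $C^*(G,H)$ exists there are
canonical surjections
\begin{equation}\label{chain}
C^*(G,H)\xrightarrow{\ \Pi\ } C^*(L^1(G,H))\longrightarrow
p_HC^*(\overline G)p_H\longrightarrow C^*_r(G,H).
\end{equation}
Here $(\overline G,\overline H)$ is the Schlichting completion of the pair
and $p_H$ is the characteristic function of $\overline H$. Kaliszewski,
Landstad and Quigg \cite{klq} studied these completions systematically and
asked when they agree. The last map fails to be injective for any
nonamenable $G$ with $H$ trivial. The middle map can also fail to be
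injective; see \cite{palma:quasi} and \cite{lp}.

The first map has seemed to behave better. It is an isomorphism for the
directed pairs of \cite{klq}, a class modelled on the Bost--Connes pair
\cite{bc}. Palma \cite{palma:env} proved that $C^*(G,H)$ exists for a long
list of pairs, and that $\Pi$ is an isomorphism for each of them. To our
knowledge it has remained open whether this is automatic:
\begin{quote}
If $C^*(G,H)$ exists, must it coincide with $C^*(L^1(G,H))$?
\end{quote}

In this paper we show that the answer is no, even when $H$ has order two.
Our pairs consist of a group with a $BN$-pair and a parabolic subgroup of
rank one, and among them we find the exact range of the parameter $q$ in
which a counterexample can occur.

Section~\ref{prelim} fixes conventions. In Section~\ref{corners} we consider
a corner $eAe$ of a $*$-algebra generated by projections equivalent to $e$.
A representation of the corner induces an $A$-module whose inner product may
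be indefinite. It is nevertheless definite on the range of each generating
projection, and under a condition on pairs of generators this is enough to
bound the representation (Proposition~\ref{exists}).

In Section~\ref{iwahori} we apply this to Iwahori--Hecke algebras of simply
laced type. The $L^1$-norm of a basis element of length $\ell$ is $q^\ell$,
while the bound we obtain for its compression is
$\max\{q,1+\sqrt q\}^\ell$ (Theorem~\ref{bound}). An explicit character
shows that the discrepancy is real whenever $1+\sqrt q>q$
(Corollary~\ref{threshold}).

Section~\ref{pairs} translates these estimates into statements about Hecke
pairs and contains the main result, Theorem~\ref{main}. It decides whether
$\Pi$ is injective for every connected simply laced diagram when $q\ne2$.
For $q=2$ it gives counterexamples, but not a classification. In
Section~\ref{examples} we work out some particular pairs.

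The module of Section~\ref{corners} is the algebraic form of Rieffel
induction \cite{rie}, which was applied to Hecke algebras in \cite{hall} and
\cite{klq}. There the issue is whether the induced form is positive; here we
use the module also when it is not. Our character is cut out of the
reflection representation of \cite{cik}. For $q=1$, the exponential growth
of Coxeter elements in indefinite type is classical \cite{howlett}.

\section{Preliminaries}
\label{prelim}

Our conventions are those of \cite{klq}. For a Hecke pair $(G,H)$ put
$L(x)=|HxH/H|$. We regard elements of $\HH(G,H)$ as functions on $G$, with
\[
f*g(x)=\sum_{yH\in G/H}f(y)g(y\inv x),
\qquad
f^*(x)=\frac{L(x\inv)}{L(x)}\,\overline{f(x\inv)}.
\]
The Banach $*$-algebra $L^1(G,H)$ is the completion of $\HH(G,H)$ in the
norm
\[
\|f\|_1=\sum_{xH\in G/H}|f(x)|,
\]
for which the involution is isometric.

A \emph{representation} of a unital $*$-algebra is a unital
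$*$-homomorphism into the bounded operators on a Hilbert space. The algebra
\emph{has an enveloping $C^*$-algebra} if $\sup_\pi\|\pi(x)\|<\infty$ for
every $x$, the supremum being over all representations. The enveloping
$C^*$-algebra is then the Hausdorff completion in this seminorm.

We call a representation $\pi$ \emph{$L^1$-contractive} if
$\|\pi(x)\|\le\|x\|_1$ for all $x$.

\begin{lem}\label{criterion}
If $C^*(G,H)$ exists, the following are equivalent\textup:
\begin{enumerate}
\item the map $\Pi$ of \eqref{chain} is injective;
\item every representation of $\HH(G,H)$ is $L^1$-contractive;
\item every irreducible representation of $\HH(G,H)$ is $L^1$-contractive.
\end{enumerate}
\end{lem}

\begin{proof}
Representations of a Banach $*$-algebra with isometric involution are
contractive. Hence a representation of $C^*(G,H)$ factors through $\Pi$
exactly when its restriction to $\HH(G,H)$ is $L^1$-contractive. The lemma
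follows, since irreducible representations separate the points of a
$C^*$-algebra.
\end{proof}

\subsection*{Notation}
A \emph{projection} in a $*$-algebra is a self-adjoint idempotent. Hermitian
forms are linear in the first variable and are not assumed to be positive.
For vertices $s,t$ of a graph, $s\sim t$ means that they are adjacent.

\section{Corners}
\label{corners}

The results of this section use no group theory. We keep them abstract so
that they also apply to Example~\ref{triangle}, which is not simply laced.

Let $A$ be a unital $*$-algebra and $\{e_s:s\in S\}$ a finite family of
projections in $A$. Fix $r\in S$ and put $e=e_r$. We assume:
\begin{enumerate}
\item[(P1)] the $e_s$ generate $A$ as a unital algebra;
\item[(P2)] for each $s$ there is $u_s\in e_sAe$ with $u_s^*u_s=e$ and
$u_su_s^*=e_s$;
\item[(P3)] for all $s,t$ there is $y\in e_tAe_t$ with
$e_t-e_te_se_t=y^*y$.
\end{enumerate}
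We take $u_r=e$. The content of (P3) is that $y$ lies in the corner
$e_tAe_t$.

\subsection{Induced modules}
Let $\pi$ be a representation of $eAe$ on a Hilbert space $K$. The algebraic
tensor product
\[
V=Ae\otimes_{eAe}K
\]
is a left $A$-module, and it carries the Hermitian form
\[
\langle a\otimes\xi,b\otimes\eta\rangle=\langle\pi(b^*a)\xi,\eta\rangle .
\]
This form satisfies $\langle av,v'\rangle=\langle v,a^*v'\rangle$ for
$a\in A$. Put $V_s=e_sV$.

\begin{lem}\label{pieces}
For all $s,t\in S$\textup:
\begin{enumerate}
\item the form is positive definite on $V_s$, and $\xi\mapsto u_s\otimes\xi$
is a unitary from $K$ onto $V_s$;
\item $\|e_sv\|\le\|v\|$ for $v\in V_t$.
\end{enumerate}
Moreover, $V=\sum_{s\in S}V_s$.
\end{lem}

\begin{proof}
The map in (i) preserves the forms because $u_s^*u_s=e$. It is onto because
\[
e_sa\otimes\xi=u_su_s^*a\otimes\xi=u_s\otimes\pi(u_s^*a)\xi
\qquad\text{for }a\in Ae,\ \xi\in K.
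\]
For (ii), take $y$ as in (P3). Then $yv\in V_t$, so
\[
\|v\|^2-\|e_sv\|^2=\langle y^*yv,v\rangle=\langle yv,yv\rangle\ge0.
\]
Finally, by (P1) the space $Ae$ is spanned by the products
$e_{s_1}\cdots e_{s_k}e$ with $k\ge0$. Each of them lies in some $e_sA$,
which gives the last statement.
\end{proof}

We identify $K$ with $V_r$ through $\xi\mapsto e\otimes\xi$. For $x\in eAe$,
the operator $\pi(x)$ is then the restriction to $V_r$ of the action of $x$.

\begin{prop}\label{exists}
The corner $eAe$ has an enveloping $C^*$-algebra.
\end{prop}

\begin{proof}
The corner is spanned by the products $e\,e_{s_1}\cdots e_{s_k}e$. By
Lemma~\ref{pieces}, each of these is a contraction in every representation.
\end{proof}

\subsection{A seminorm}
For sharper estimates we measure vectors of $V$ by
\[
N(v)=\inf\Bigl\{\sum_{s\in S}\|v_s\|:v=\sum_{s\in S}v_s,\ v_s\in V_s\Bigr\}.
\]
By Lemma~\ref{pieces} this is a seminorm on $V$, and
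\begin{equation}\label{Ne}
\|ev\|\le N(v)\qquad\text{for }v\in V.
\end{equation}

\begin{lem}\label{products}
Let $a_1,\dots,a_k\in A$ and $c\ge0$. Suppose that $N(a_iv)\le c\|v\|$ for
all $i$, all $t\in S$ and all $v\in V_t$. Then
\[
\|\pi(e\,a_1\cdots a_k\,e)\|\le c^k.
\]
\end{lem}

\begin{proof}
Apply the hypothesis to each term of a decomposition $v=\sum v_t$ and take
the infimum. This gives $N(a_iv)\le cN(v)$ for all $v\in V$. For
$\xi\in V_r$ we then have, by \eqref{Ne},
\[
\|e\,a_1\cdots a_k\,\xi\|\le N(a_1\cdots a_k\,\xi)\le c^kN(\xi)\le c^k\|\xi\|.
\qedhere
\]
\end{proof}

\section{Iwahori--Hecke algebras}
\label{iwahori}

We now estimate the representations of one particular corner, from above and
from below.

Let $\Gamma$ be a finite connected simple graph with vertex set $S$. Let $W$
be the Coxeter group on $S$ in which, for $s\ne t$, the product $st$ has
order $3$ if $s\sim t$ and order $2$ otherwise. Write $\ell$ for its length
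function. In this section $q$ is any real number with $q\ge1$.

The \emph{Iwahori--Hecke algebra} $\II$ is the unital complex algebra with
generators $T_s$ and relations
\begin{align*}
(T_s-q)(T_s+1)&=0,\\
T_sT_tT_s&=T_tT_sT_t&&\text{if }s\sim t,\\
T_sT_t&=T_tT_s&&\text{otherwise.}
\end{align*}
It has a basis $\{T_w:w\in W\}$, where $T_w=T_{s_1}\cdots T_{s_k}$ for any
reduced expression $w=s_1\cdots s_k$; see \cite[Chapter~7]{hum}. It is a
$*$-algebra with $T_w^*=T_{w\inv}$. Put
\[
\Bigl\|\sum_w c_wT_w\Bigr\|_1=\sum_w|c_w|\,q^{\ell(w)}.
\]
The product $T_sT_w$ equals $T_{sw}$ if $\ell(sw)>\ell(w)$, and
$(q-1)T_w+qT_{sw}$ otherwise. In both cases its norm is $q\|T_w\|_1$, so
$\|\cdot\|_1$ is submultiplicative.

The elements
\[
e_s=\frac{1+T_s}{1+q}
\]
are projections with $\|e_s\|_1=1$. Fix $r\in S$, and put
\[
e=e_r,\qquad \HH=e\II e,\qquad \theta=\frac{\sqrt q}{1+q}.
\]

\subsection{Rank two}
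Substituting $T_s=(1+q)e_s-1$ shows that, for idempotents $e_s$ and $e_t$,
the relation $T_sT_tT_s=T_tT_sT_t$ is equivalent to
\begin{equation}\label{braid}
e_se_te_s-\theta^2e_s=e_te_se_t-\theta^2e_t .
\end{equation}

\begin{lem}\label{ranktwo}
Let $s\sim t$. There are a projection $f\in\II$ and an element
$u\in e_s\II e_t$ such that\textup:
\begin{enumerate}
\item $e_sf=e_tf=uf=f$;
\item $e_t-e_te_se_t=(1-\theta^2)(e_t-f)$;
\item $u^*u=e_t$ and $uu^*=e_s$;
\item $e_s(e_t-f)=\theta\,u(e_t-f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be the common value of the two sides of \eqref{braid}. Then $z=z^*$
and $e_sz=e_tz=z$, so
\[
z^2=(e_se_te_s-\theta^2e_s)z=(1-\theta^2)z.
\]
Thus $f=z/(1-\theta^2)$ is a projection with $e_sf=e_tf=f$, and
\[
e_te_se_t-f=\theta^2(e_t-f).
\]
This gives (ii). Put $u=f+\theta\inv(e_se_t-f)$. Then (i) and (iv) are
immediate, and
\[
u^*u=f+\theta^{-2}(e_te_se_t-f)=e_t.
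\]
Exchanging $s$ and $t$ gives $uu^*=e_s$.
\end{proof}

\begin{cor}\label{P}
The projections $e_s\in\II$ satisfy \textup{(P1)--(P3)}.
\end{cor}

\begin{proof}
Condition (P1) is clear. For (P2), multiply the elements $u$ of
Lemma~\ref{ranktwo} along a path from $r$ to $s$. For (P3), take
$y=(1-\theta^2)^{1/2}(e_t-f)$ if $s\sim t$. Otherwise $e_s$ and $e_t$
commute, and we take $y=e_t-e_se_t$.
\end{proof}

\subsection{The upper bound}
The estimate below depends on the freedom to share a vector of
$V_s\cap V_t$ between the two spaces.

\begin{thm}\label{bound}
Put $\kappa=\max\{q,1+\sqrt q\}$. For every representation $\pi$ of $\HH$
and every $w\in W$,
\[
\|\pi(eT_we)\|\le\kappa^{\ell(w)}.
\]
In particular, if $1+\sqrt q\le q$ then every representation of $\HH$ is
$L^1$-contractive.
\end{thm}

\begin{proof}
Form $V$ and $N$ as in Section~\ref{corners}. By Lemma~\ref{products} it is
enough to show that $N(T_sv)\le\kappa\|v\|$ for $s,t\in S$ and $v\in V_t$.

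If $s$ and $t$ are equal or nonadjacent, then $e_s$ restricts to an
orthogonal projection on $V_t$. Hence $T_s$ preserves $V_t$ and has norm at
most $q$ there.

Suppose $s\sim t$, and take $f$ and $u$ from Lemma~\ref{ranktwo}. Write
\[
v'=fv,\qquad v''=v-fv.
\]
Then $v'\in V_s\cap V_t$, and $v'$ is orthogonal to $v''$ in $V_t$. The
element $u$ maps $V_t$ isometrically onto $V_s$ and fixes $v'$. So $uv''$ is
orthogonal to $v'$ in $V_s$, and $\|uv''\|=\|v''\|$. By
Lemma~\ref{ranktwo}(iv) we have $e_sv''=\theta uv''$, and therefore
\[
T_sv=qv'-v''+\sqrt q\,uv''.
\]
With $\lambda=q/(1+\sqrt q)$ this becomes
\[
T_sv=(\lambda v'-v'')+\sqrt q\,(\lambda v'+uv'').
\]
The first bracket lies in $V_t$ and the second in $V_s$. Both have norm
\[
\bigl(\lambda^2\|v'\|^2+\|v''\|^2\bigr)^{1/2}\le\max\{\lambda,1\}\,\|v\|.
\]
Hence $N(T_sv)\le(1+\sqrt q)\max\{\lambda,1\}\,\|v\|=\kappa\|v\|$.

For the last statement, note that $x=\sum c_wT_w\in\HH$ satisfies
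$x=\sum c_w\,eT_we$. If $\kappa=q$, it follows that
$\|\pi(x)\|\le\|x\|_1$.
\end{proof}

\subsection{The reflection character}
Let $E$ be the complex vector space with basis $\{\alpha_s:s\in S\}$ and
Hermitian form
\[
(\alpha_s,\alpha_t)=
\begin{cases}
1&\text{if }s=t,\\
-\theta&\text{if }s\sim t,\\
0&\text{otherwise.}
\end{cases}
\]
Define
\[
\rho(e_s)v=(v,\alpha_s)\alpha_s .
\]
These operators are idempotent, and self-adjoint for the form. Those
belonging to distinct nonadjacent vertices have product zero, and for
adjacent vertices both sides of \eqref{braid} vanish. So $\rho$ extends to a
unital homomorphism from $\II$ to $\operatorname{End}E$, with
$(\rho(a)v,v')=(v,\rho(a^*)v')$.

The range of $\rho(e)$ is $\C\alpha_r$, and $(\alpha_r,\alpha_r)=1$. Hence
\[
\chi(x)=(\rho(x)\alpha_r,\alpha_r)\qquad\text{for }x\in\HH
\]
is a one-dimensional representation of $\HH$, whatever the signature of the
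form. We call it the \emph{reflection character}.

\begin{lem}\label{coefficients}
Suppose that $\chi$ is $L^1$-contractive. Then for all $v,v'\in E$ there is
a constant $C$ such that
\[
|(\rho(a)v,v')|\le C\|a\|_1\qquad\text{for all }a\in\II.
\]
\end{lem}

\begin{proof}
We have $\rho(e_s)\alpha_t=-\theta\alpha_s$ for $s\sim t$. Since $\Gamma$ is
connected, $\rho(\II)\alpha_r=E$. Write $v=\rho(b)\alpha_r$ and
$v'=\rho(c)\alpha_r$. Then $(\rho(a)v,v')=\chi(ec^*abe)$, so we can take
$C=\|b\|_1\|c\|_1$.
\end{proof}

\begin{prop}\label{clique}
Suppose that $\Gamma$ has $n$ mutually adjacent vertices, and that
\begin{equation}\label{ineq}
q^n+q<\sqrt q\,(q+q^2+\dots+q^{n-1}).
\end{equation}
Then $\chi$ is not $L^1$-contractive.
\end{prop}

\begin{proof}
Call the vertices $s_1,\dots,s_n$, and write $\alpha_k=\alpha_{s_k}$ and
$\sigma_k=-\rho(T_{s_k})$. Then
$\sigma_kv=v-(1+q)(v,\alpha_k)\alpha_k$. On a vector
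$\sum_{j=1}^nx_j\alpha_j$, the operator $\sigma_k$ changes only the $k$th
coordinate, which becomes
\[
-qx_k+\sqrt q\sum_{j\ne k}x_j .
\]
By \eqref{ineq} and the intermediate value theorem there is $\mu>q$ with
\[
\mu^n=-q+\sqrt q\,(\mu+\mu^2+\dots+\mu^{n-1}).
\]
Put $v=\sum_{j=1}^n\mu^j\alpha_j$. By induction on $k$, the coordinates of
$\sigma_k\cdots\sigma_1v$ are
\[
\mu^{n+1},\dots,\mu^{n+k},\ \mu^{k+1},\dots,\mu^n .
\]
Thus $a=(-1)^nT_{s_n}\cdots T_{s_1}$ satisfies $\rho(a)v=\mu^nv$ and
$\|a\|_1\le q^n$.

A vector orthogonal to all of $E$ is fixed by every $\sigma_k$. As
$\mu^n\ne1$, there is therefore $v'\in E$ with $(v,v')\ne0$. If $\chi$ were
$L^1$-contractive, Lemma~\ref{coefficients} applied to $a^m$ would give
\[
\mu^{nm}\,|(v,v')|\le Cq^{nm}\qquad\text{for all }m\ge1,
\]
contradicting $\mu>q$.
\end{proof}

The upper and lower estimates meet at the same value of $q$:

\begin{cor}\label{threshold}
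For a real number $q\ge1$ the following are equivalent\textup:
\begin{enumerate}
\item for every $\Gamma$ and $r$, all representations of $\HH$ are
$L^1$-contractive;
\item $q\ge(3+\sqrt5)/2$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (ii) says that $1+\sqrt q\le q$, so it implies (i) by
Theorem~\ref{bound}. Suppose (ii) fails. If $q=1$ then \eqref{ineq} holds
for $n=4$. If $q>1$, divide \eqref{ineq} by $q^n$ and let $n\to\infty$. The
left side tends to $1$ and the right side to $\sqrt q/(q-1)>1$. So
Proposition~\ref{clique} applies to every sufficiently large complete graph.
\end{proof}

\section{Parabolic Hecke pairs}
\label{pairs}

In this section $q$ is a positive integer, and we realize $\HH$ as the Hecke
algebra of a pair of groups.

If $q\ge2$, let $G$ be a group with a $BN$-pair whose Weyl group is $(W,S)$,
and suppose that $|BsB/B|=q$ for all $s\in S$. If $q=1$, let $G=W$ and
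$B=\{1\}$. We use the following theorem of Iwahori \cite{iwa}, in the general
form given in \cite[Chapter~IV, \S2, Exercises~22--24]{bou}: the double
cosets of $B$ are the sets $BwB$ for $w\in W$, we have
$|BwB/B|=q^{\ell(w)}$, and sending $T_w$ to the characteristic function of
$BwB$ gives an algebra isomorphism of $\II$ onto $\HH(G,B)$. This
isomorphism preserves the involution and the norm $\|\cdot\|_1$.

Let $P=B\cup BrB$ be the parabolic subgroup belonging to $r$. It contains $B$
with index $1+q$, so $(G,P)$ is a Hecke pair. The projection $e$ corresponds
to $(1+q)\inv$ times the characteristic function of $P$. Hence $e\II e$
consists of the $P$-bi-invariant functions in $\HH(G,B)$. For such
functions, both the convolution and the norm computed over $G/B$ are $1+q$
times those computed over $G/P$. It follows that $f\mapsto(1+q)\inv f$ is an
isometric $*$-isomorphism
\begin{equation}\label{iso}
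\HH(G,P)\cong\HH .
\end{equation}

For $q=1$ we need two more facts. Here $\II=\C W$ and $\theta=1/2$, so the
form on $E$ is the usual Coxeter form. It is positive semidefinite if and
only if $W$ is finite or affine \cite[\S\S6.4--6.5]{hum}.

\begin{lem}\label{indefinite}
Let $q=1$. If $\chi$ is $L^1$-contractive, then $W$ is finite or affine.
\end{lem}

\begin{proof}
Let $E'$ be the quotient of $E$ by the radical of the form. We use the same
symbols for vectors and their images. By Lemma~\ref{coefficients} the image
of $W$ in $\mathrm{GL}(E')$ is bounded, so it preserves a positive definite
inner product $[\cdot,\cdot]$. Then $\rho(e_s)$ is the
$[\cdot,\cdot]$-orthogonal projection onto $\C\alpha_s$, which means that
\[
(v,\alpha_s)=\frac{[v,\alpha_s]}{[\alpha_s,\alpha_s]}
\qquad\text{for }v\in E'.
\]
For $s\sim t$ we have $(\alpha_s,\alpha_t)=(\alpha_t,\alpha_s)\ne0$, and this
forces $[\alpha_s,\alpha_s]=[\alpha_t,\alpha_t]$. Since $\Gamma$ is
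connected, the form on $E'$ is a positive multiple of $[\cdot,\cdot]$. So the
Coxeter form is positive semidefinite.
\end{proof}

The next proof ends with the familiar argument that polynomial growth is
lost on taking roots; compare \cite{palma:quasi}.

\begin{lem}\label{affine}
Let $q=1$, and let $W$ be finite or affine. Then every irreducible
representation $\pi$ of $\HH$ is $L^1$-contractive.
\end{lem}

\begin{proof}
If $W$ is finite then $\HH$ is already a Banach $*$-algebra. So suppose that
$W=\Lambda\rtimes W_0$, where $\Lambda$ is a lattice and $W_0$ is the Weyl
group of an irreducible root system. That root system has rank at least two,
because the infinite dihedral group is not among the groups of
Section~\ref{iwahori}. Form the module $V$ of Section~\ref{corners}.

The algebra $Z=\C[\Lambda]^{W_0}$ is central in $\C W$, and $\C W$ is a
finitely generated $Z$-module. By Schur's lemma $\pi(Ze)$ consists of
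scalars. Hence $\pi(\HH)$ is finite-dimensional, and so are $K$ and $V$.

For $\nu\in\operatorname{Hom}(\Lambda,\R)$, let $V(\nu)$ be the sum of the
generalized eigenspaces of $\Lambda$ in $V$ whose characters $\psi$ satisfy
$\log|\psi|=\nu$. Then $V$ is the direct sum of the $V(\nu)$, and
$wV(\nu)=V(w\nu)$ for $w\in W_0$. Since $\Lambda$ preserves the form,
\begin{equation}\label{orth}
\langle V(\nu),V(\nu')\rangle=0\qquad\text{unless }\nu'=-\nu.
\end{equation}

Suppose that $\nu\ne0$ and $0\ne v\in V(\nu)$. The root system is irreducible
of rank at least two, so some root is neither orthogonal nor parallel to
$\nu$. The corresponding reflection $t\in W_0$ satisfies $t\nu\ne\pm\nu$.
Then $v+tv$ is nonzero and fixed by $t$, and it is isotropic by
\eqref{orth}. On the other hand, all reflections in $W$ are conjugate, since
$\Gamma$ is connected and simply laced. If $t=wrw\inv$, then the fixed space
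of $t$ is $wV_r$, on which the form is positive definite by
Lemma~\ref{pieces}. This is a contradiction.

Thus all eigenvalues of $\Lambda$ on $V$ have modulus one. As $\Lambda$ has
finite index in $W$, the operators of $W$ on $V$ grow at most polynomially in
the length. So there are $C,d>0$ such that
\[
\|\pi(y)\|\le C(1+m)^d\|y\|_1
\]
whenever $y\in\HH$ is supported on elements of length at most $m$. If
$x\in\HH$ is supported on elements of length at most $m$, then
\[
\|\pi(x)\|^{2k}=\|\pi((x^*x)^k)\|\le C(1+2km)^d\,\|x\|_1^{2k}.
\]
Now take $2k$th roots and let $k\to\infty$.
\end{proof}

We can now state our main result.

\begin{thm}\label{main}
Let $G$, $P$, $\Gamma$ and $q$ be as above.
\begin{enumerate}
\item The enveloping $C^*$-algebra $C^*(G,P)$ exists.
\item If $q\ge3$, then $\Pi\colon C^*(G,P)\to C^*(L^1(G,P))$ is an
isomorphism.
\item If $q\le2$ and $\Gamma$ has four mutually adjacent vertices, then
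$\Pi$ is not injective.
\item If $q=1$, then $\Pi$ is an isomorphism if and only if $W$ is finite or
affine.
\end{enumerate}
\end{thm}

\begin{proof}
We identify $\HH(G,P)$ with $\HH$ by \eqref{iso}. Part (i) follows from
Corollary~\ref{P} and Proposition~\ref{exists}. For the other parts we use
Lemma~\ref{criterion}.

Since $1+\sqrt q<q$ for $q\ge3$, Theorem~\ref{bound} gives (ii). For $n=4$
the inequality \eqref{ineq} reads $2<3$ when $q=1$, and $18<14\sqrt2$ when
$q=2$. So Proposition~\ref{clique} gives (iii). Part (iv) follows from
Lemmas~\ref{indefinite} and~\ref{affine}.
\end{proof}

\begin{rem}
For the pair $(G,B)$ the map $\Pi$ is always an isomorphism, because the
quadratic relation gives $\|\pi(T_s)\|\le q$ in every representation of
$\II$. Thus injectivity of $\Pi$ can be lost when the Hecke subgroup is
enlarged by a factor of two or three, although the enveloping $C^*$-algebra
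continues to exist.
\end{rem}

\begin{q}
Let $q=2$. For which graphs without four mutually adjacent vertices is $\Pi$
injective? Is the reflection character the only obstruction, as it is for
$q=1$?
\end{q}

\section{Examples}
\label{examples}

We close with four concrete cases. In the first and the last, a single
element shows that $\Pi$ is not injective.

\begin{ex}\label{K4}
Let
\[
G=\langle s_1,s_2,s_3,s_4\mid s_i^2=(s_is_j)^3=1\text{ for }i\ne j\rangle,
\qquad H=\{1,s_1\}.
\]
This is the case $q=1$ with $\Gamma$ the complete graph on four vertices, so
$C^*(G,H)$ exists. The reflection $t=s_4s_2s_3s_2s_4$ has root
$\beta=\alpha_2+\alpha_3+2\alpha_4$, and $\rho(t)v=2(v,\beta)\beta-v$. Since
$(\alpha_1,\beta)=-2$, we get
\[
\chi(ete)=2(\alpha_1,\beta)^2-1=7,
\qquad\text{whereas}\qquad\|ete\|_1=1.
\]
So $ete$ has norm at least $7$ in $C^*(G,H)$, and norm at most $1$ in
$C^*(L^1(G,H))$.
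\end{ex}

\begin{ex}
Consider the $4\times4$ generalized Cartan matrix whose off-diagonal entries
all equal $-1$. Let $G$ be the associated simply connected Kac--Moody group
over $\F_q$ \cite{tits}. It has a $BN$-pair with parameter $q$, and its Weyl
group is the group of Example~\ref{K4}. By Theorem~\ref{main}, $C^*(G,P)$
exists for every $q$, and $\Pi$ is an isomorphism if and only if $q\ne2$.

The Schlichting completion of $(G,P)$ is the closure of the image of $G$ in
the automorphism group of its building. This is a nondiscrete group, and it
is simple by \cite{marquis}. So the phenomenon is not confined to finite
Hecke subgroups.
\end{ex}

\begin{ex}
Let $G=\SL(n,\Q_p)$ with $n\ge3$, and let $B$ be an Iwahori subgroup. Here
$\Gamma$ is a cycle of length $n$ and $q=p$. We can take $P$ to be the group
of matrices in $\SL(n,\Z_p)$ whose entries below the diagonal, except
possibly the $(2,1)$ entry, are divisible by $p$. Then $C^*(G,P)$ exists, and
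it equals $C^*(L^1(G,P))$ when $p$ is odd.

For $n=2$ the same description gives $P=\SL(2,\Z_p)$, which is Hall's example
without an enveloping $C^*$-algebra. There the product of the two Coxeter
generators has infinite order, and Lemma~\ref{ranktwo} has no analogue.
\end{ex}

\begin{ex}\label{triangle}
If we leave the simply laced case, three generators suffice. Let $m\ge5$ be
odd, and put
\[
G=\langle s_1,s_2,s_3\mid s_i^2=(s_is_j)^m=1\text{ for }i\ne j\rangle,
\qquad H=\{1,s_1\}.
\]
Thus $G$ is the reflection group of a compact hyperbolic triangle. In
$A=\C G$ put $e_i=(1+s_i)/2$ and $e=e_1$, so that $\HH(G,H)\cong eAe$ as in
\eqref{iso}.

Condition (P1) is clear. Since $m$ is odd, $s_i=w_is_1w_i\inv$ for some
$w_i\in G$, and $u_i=w_ie$ gives (P2). Any two generators lie in a finite
subgroup, whose group algebra is a $C^*$-algebra. Taking the positive square
root of $e_j-e_je_ie_j$ there gives (P3). Hence $C^*(G,H)$ exists by
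Proposition~\ref{exists}.

Let $\rho$ be the geometric representation of $G$ tensored with the sign
character. Here $(\alpha_i,\alpha_j)=-c$ for $i\ne j$, where
$c=\cos(\pi/m)>1/2$. As before, $\rho(e)$ has rank one and defines a
character $\chi$ of $eAe$. The reflection $t=s_2s_3s_2$ has root
$\alpha_3+2c\alpha_2$, so
\[
\chi(ete)=2(c+2c^2)^2-1>1=\|ete\|_1 .
\]
Therefore $C^*(G,H)\to C^*(L^1(G,H))$ is not injective.
\end{ex}

\end{document}
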